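\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmap}{Theorem A$'$}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\Nm}{\mathcal N}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\con}{\mathsf{con}}

\begin{document}

\title[Planar and relative formality of little disks]{Planar and relative formality of the little disks operad in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

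\begin{abstract}
For $n\geq 3$, we show that the mod $p$ chains on the little $n$-disks operad are formal as a planar operad up to degree $(n-1)((n-2)(p-1)+1)$. The range previously known was $(n-1)(p-2)$. For $n=2$ we show that planar formality fails in every positive characteristic, and that it first fails in arity $p+2$. We also find the exact range in which the maps $E_n\to E_{n+k}$, $n,k\geq 2$, are formal mod $p$ as maps of symmetric operads.
\end{abstract}
\maketitle

In characteristic zero, the chains on the little disks operad $E_n$ are quasi-isomorphic to their homology \cite{Tam,Kon,LV,FW}. Modulo a prime $p$, only part of this statement survives. Call a dg-operad \emph{$N$-formal} if it is joined to its homology by operad maps that are homology isomorphisms in degrees $\leq N$. Boavida de Brito and Horel \cite[Theorem A]{BH}, extending the case $n=2$ due to Cirici and Horel \cite{CH}, proved that $C_*(E_n,\FF_p)$ is $(n-1)(p-2)$-formal. In particular, its truncation $C_*(E_n^{\leq p-1},\FF_p)$ to arities $\leq p-1$ is formal.

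For symmetric operads this cannot be extended to the next homology group, because of an obstruction in the homology of $\Sigma_p$. That obstruction disappears if we forget the symmetric groups and regard $E_n$ as a \emph{planar} operad, which is the structure relevant to spaces of knots. For planar operads too, the range of \cite{BH} is the best that we know of in the literature. Our first result extends it by a factor of roughly $n-2$.

\begin{thma}
Let $n\geq 3$, let $p$ be a prime and put $W=(n-2)(p-1)+1$. Then $C_*(E_n,\FF_p)$ is $(n-1)W$-formal as a planar operad, and $C_*(E_n^{\leq 2W+1},\FF_p)$ is formal as a truncated planar operad.
\end{thma}

For instance, if $n=10$ and $p=3$, the degree goes from $9$ to $153$ and the arity from $2$ to $35$. Operations of arity zero are included throughout. For $p=2$, where the range of \cite{BH} is trivial, the theorem holds with any coefficients and depends only on the homology.

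\begin{thmap}
Let $n\geq 2$ and let $R$ be a commutative ring. Every planar dg-operad over $R$ with homology $H_*(E_n,R)$ is $(n-1)^2$-formal, and its truncation to arities $\leq 2n-1$ is formal. This applies in particular to $C_*(E_n,\ZZ)$.
\end{thmap}

In the other direction, Salvatore \cite{Sal} showed that $E_2$ is not formal as a planar operad over $\FF_2$. Both he and the authors of \cite{BH} ask what happens at odd primes. We answer this question for $E_2$.

\begin{thmb}
Let $p$ be any prime. The truncated planar operad $C_*(E_2^{\leq K},\FF_p)$ is formal if and only if $K\leq p+1$. The planar operad $C_*(E_2,\FF_p)$ is not $p$-formal.
\end{thmb}

The closest earlier results concern the \emph{map} $E_1\to E_2$. Moriya \cite{Mor} proved that it is not formal as a map of planar operads in characteristic $3$. He also records Salvatore's observation that the same follows in every positive characteristic from a theorem of Goodwillie \cite{Goo}. This does not imply that $E_2$ itself is non-formal: over $\RR$ the map is non-formal \cite{TW} although the operad is formal. For $n=3$, Marino and Salvatore \cite{MS} found by computer a non-zero differential in the mod $2$ Sinha spectral sequence, landing in arity $9$. It shows that $E_3$ is not multiplicatively formal over $\FF_2$.

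\medskip
Our last result is about symmetric operads. By \cite[Theorem B]{BH}, the map induced by $E_n\to E_{n+k}$ on mod $p$ chains is $\gcd(n-1,k)(p-2)$-formal for $k\geq 2$. Whether the greatest common divisor is needed is left open in \cite[Remark 11.3]{BH}. It is not.

\begin{thmc}
Let $n,k\geq 2$. The standard map of symmetric dg-operads
\[C_*(E_n,\FF_p)\to C_*(E_{n+k},\FF_p)\]
is $N$-formal if and only if $N<(n-1)(p-1)$.
\end{thmc}

Some questions remain. We do not know whether the bounds of Theorem A are optimal, and we prove no non-formality result for the planar operad $E_n$ with $n\geq3$. For $n=2$ and $p\geq 5$, the largest $N$ for which planar $N$-formality holds is $p-2$ or $p-1$, and we do not decide which.

\subsection*{Our approach}
As in \cite{Sal}, we try to map a free resolution of $H_*(E_n)$ to the chains, one generator at a time. Say that homology in degree $w(n-1)$ has \emph{weight} $w$. Consider a generator of arity $r$ and weight $w$ which is a $j$-th syzygy. Its obstruction has weight $w+s$, where $s(n-1)=j-1$. Three constraints apply to a non-zero obstruction with $s>0$.
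\begin{enumerate}
\item The action of the Grothendieck--Teichm\"uller group from \cite{BH} forces $p-1$ to divide $s$.
\item The nullary operation allows us to work with normalized chains, which forces $r\leq 2(w+s)$.
\item The resolution can be chosen so that $j\leq r-1-w$.
\end{enumerate}
Together these give Theorem A. The first two constraints are familiar from the spectral sequence for long knots \cite{Sin,BH2}. The third is the new ingredient. It is a vanishing theorem for the planar bar construction of the Poisson operad. Its extreme case $w=r-1$ amounts to the theorem of Salvatore and Tauraso \cite{ST} that the Lie operad is free as a planar operad.

For Theorem B we use rotations of the plane. They give a derivation of $H_*(E_2)$, and so the bracket extends to a Hochschild cocycle for \emph{every} $A_\infty$-structure in $H_*(E_2)$. On chains, the relation $\mathcal P^0=\id$ in the Steenrod algebra prevents such an extension beyond arity $p+1$. This second step is a quantitative instance of the phenomenon found by Dwyer \cite{Dwy} and Goodwillie \cite{Goo}. For Theorem C we use two different gradings in succession, where \cite{BH} uses a single automorphism.

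\section{Planar operads and units}

Chain complexes are non-negatively graded. We write $t_{\leq N}C$ for the quotient of $C$ by the elements of degree $>N$ and the boundaries of degree $N$. If $C$ is a dg-operad, so is $t_{\leq N}C$.

Fix $n\geq 2$. Put $P=H_*(E_n,\ZZ)$ and $P_R=P\otimes R$. We recall the standard description of the dual cooperad \cite{Coh,Sin2}. The ring $A(r)=H^*(E_n(r),\ZZ)$ is generated by classes $\omega_{ij}$ of degree $n-1$, for $1\leq i<j\leq r$. They satisfy
\begin{equation}\label{eq:arnold}
\omega_{ij}^2=0,\qquad \omega_{il}\,\omega_{jl}=\pm\omega_{ij}\,\omega_{jl}\pm\omega_{ij}\,\omega_{il}\quad (i<j<l).
\end{equation}
By a \emph{forest} on an ordered set we mean a set $G$ of edges $(i,j)$, $i<j$, such that each $j$ is the second entry of at most one edge. That edge, if it exists, joins $j$ to its \emph{parent} $i$. Otherwise $j$ is a \emph{root}. The monomials $\omega_G$, for $G$ a forest, are a basis of $A(r)$. The weight of $\omega_G$ is the number $w$ of edges, and $G$ has $r-w$ roots.

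The cocomposition which collapses an interval $I$ is a ring map. It sends $\omega_{ij}$ to $1\otimes\omega_{ij}$ if $i,j\in I$. Otherwise it sends $\omega_{ij}$ to $\omega_{i'j'}\otimes1$, where an index lying in $I$ is replaced by $\min I$ and the other indices are unchanged.

\begin{defn}
A planar dg-operad $C$ is \emph{unital} if it is equipped with elements $e\in C(0)$ and $\mu\in C(2)$ of degree $0$ such that $\mu\circ_1e=\mu\circ_2e=\id$. We then put $s_ix=x\circ_ie$ and
\[\Nm C(r)=\ker s_1\cap\dots\cap\ker s_r\subset C(r).\]
\end{defn}

We do not ask that $\mu$ be associative. The operad $P$ is unital, and the homology of a unital operad is unital. The next lemma is the usual normalization argument; Roig \cite{Roi} uses a similar device to build minimal models of operads with units.

\begin{lem}\label{lem:norm}
Let $C$ be unital. Then $H_*(\Nm C(r))$ maps isomorphically onto $\Nm H_*(C)(r)$. If a map of unital operads $C\to C'$ is a quasi-isomorphism in arities $<r$, then the cone of $\Nm C(r)\to \Nm C'(r)$ maps by a quasi-isomorphism to the cone of $C(r)\to C'(r)$.
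\end{lem}

\begin{proof}
Let $F_iC(r)=\ker s_1\cap\dots\cap\ker s_i$, with $F_0C=C$. Since $s_js_i=s_{i-1}s_j$ for $j<i$, we have sequences
\[0\to F_iC(r)\to F_{i-1}C(r)\xrightarrow{s_i}F_{i-1}C(r-1)\to0\qquad(1\leq i\leq r).\]
They are split exact sequences of complexes. A section is given by $z\mapsto z\circ_i\mu$ if $i<r$, and by $z\mapsto\mu\circ_1z$ if $i=r$. Induction on $i$ gives $H_*(F_iC(r))=F_iH_*(C)(r)$, which proves the first claim. It follows that $F_{i-1}C(r-1)\to F_{i-1}C'(r-1)$ is a quasi-isomorphism in the situation of the second claim. The same sequences then prove that claim.
\end{proof}

\begin{lem}\label{lem:line}
If $r>2w$, then $\Nm P_R(r)$ is zero in weight $w$.
\end{lem}

\begin{proof}
A forest with $w$ edges on more than $2w$ vertices has an isolated vertex $i$. Its monomial lies in the image of the dual of $s_i$, so it pairs to zero with $\Nm P_R(r)$.
\end{proof}

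\begin{defn}
Let $h\geq1$. An \emph{$h$-grading} of a dg-operad $C$ is a decomposition into subcomplexes $C(r)=\bigoplus_{a\in\ZZ/h}C(r)_a$ which is additive under composition and has $\id$ in grade $0$. In the symmetric case the summands are required to be $\Sigma_r$-stable. If $H_*(C)\cong P_R$, we call the grading \emph{pure} when the homology of weight $w$ lies in grade $w$ mod $h$ for all $w$.
\end{defn}

\begin{prop}\label{prop:units}
Let $C$ be a planar dg-operad over $R$ with homology $P_R$ and a pure $h$-grading. Then $C$ is joined by graded quasi-isomorphisms to a unital operad with a pure $h$-grading in which $e$ and $\mu$ have grade $0$.
\end{prop}

The proof is given in the appendix.

\section{The planar bar construction}

Let $r\geq 2$. An interval in $[1,r]=\{1,\dots,r\}$ is \emph{proper} if it has at least $2$ and at most $r-1$ elements. Two intervals are \emph{compatible} if they are nested or disjoint. A planar tree with $r$ leaves and vertices of arity $\geq2$ is the same thing as a set $T$ of pairwise compatible proper intervals. Its inner edges are the members of $T$, so $|T|\leq r-2$. Its vertices are the members of $T^+=T\cup\{[1,r]\}$. We label each input of a vertex $J$ by the smallest leaf above it. The inputs then form a subset $\inp(J)\subset J$.

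Let $BP(r)$ be the planar bar construction of the positive arity part of $P$. Its dual is
\[\Omega(r)=\bigoplus_T\ \bigotimes_{J\in T^+}A(\inp(J)).\]
The differential adds one interval to $T$ in all possible ways, applying a cocomposition with a sign. It preserves the total weight. We write $\Omega(r)_w$ for the weight $w$ part, and grade it by $j=|T|$.

\begin{thm}\label{thm:bar}
We have $H^j(\Omega(r)_w)=0$ for $j>r-1-w$.
\end{thm}

The proof uses two filtrations. The first passes to leading terms, in the manner of the theory of Gr\"obner bases for operads \cite{DK}. Given a forest $G$ on $[1,r]$, call an interval $[a,b]$ \emph{$G$-admissible} if no edge of $G$ joins an element of $(a,b]$ to an element outside $[a,b]$.

\begin{lem}\label{lem:leading}
The complex $\Omega(r)_w$ has a basis consisting of the pairs $(G,T)$, where $G$ is a forest on $[1,r]$ with $w$ edges and $T$ is a tree whose members are $G$-admissible. Put $\phi(G)=\sum_{(i,j)\in G}(i+j)$. Then
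\[d(G,T)=\sum_I\pm(G,T\cup\{I\})+(\text{terms }(G',T')\text{ with }\phi(G')<\phi(G)),\]
where $I$ runs over the proper $G$-admissible intervals that are compatible with all members of $T$ and do not belong to $T$.
\end{lem}

\begin{proof}
A basis element of $\Omega(r)$ is a tree $T$ together with a forest $G_J$ on $\inp(J)$ for each $J\in T^+$. Let $G$ be the union of the $G_J$. Each $x>1$ is a non-minimal element of $\inp(J)$ for exactly one $J$, so $G$ is a forest. If $I\in T$ contains an endpoint of an edge of $G_J$ as a non-minimal element, then $I\supseteq J$. Hence every member of $T$ is $G$-admissible.

Conversely, suppose that the members of $T$ are $G$-admissible. Take an edge of $G$, and let $J$ be the smallest member of $T^+$ containing both endpoints. By admissibility, each endpoint is the minimum of every smaller member of $T$ containing it. So both endpoints lie in $\inp(J)$. This recovers the forests $G_J$ and proves the first assertion.

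Now add an interval $I=[a,b]$ to $T$, and let $J$ be the smallest member of $T^+$ containing it. Every edge of $G$ joining $(a,b]$ to the complement of $I$ belongs to $G_J$. The cocomposition moves the endpoint of each such edge that lies in $(a,b]$ to $a$, and changes no other edge. If $I$ is admissible, nothing moves and we obtain $\pm(G,T\cup\{I\})$. If not, the sum of all endpoints drops strictly. The resulting monomial is rewritten in the basis of forests using \eqref{eq:arnold}, and each rewriting lowers this sum further.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bar}]
Filter by $\phi$. By Lemma \ref{lem:leading}, it is enough to fix a forest $G$ with $w$ edges and to prove the vanishing for the complex spanned by the trees $T$ with $G$-admissible members, with differential $T\mapsto\sum\pm\,T\cup\{I\}$.

There are $r-1-w$ roots $x>1$ in $G$. For each of them, let $J_x(T)$ be the smallest member of $T^+$ containing $x-1$ and $x$. Adding an interval to $T$ can only shrink the $J_x(T)$, so we may filter by $\sum_x|J_x(T)|$. The associated graded complex splits according to the family $(J_x)$.

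Fix a family that occurs. Let $S$ be the set of proper intervals among the $J_x$, so that $|S|\leq r-1-w$. Let $L$ be the set of proper $G$-admissible intervals $I\notin S$ which are compatible with all members of $S$ and satisfy
\begin{equation}\label{eq:star}
x-1,x\in I\ \Longrightarrow\ J_x\subseteq I\qquad\text{for every root }x>1.
\end{equation}
The trees with the given family are the sets $S\cup L'$, where $L'$ is a set of pairwise compatible members of $L$.

We claim that any two members of $L$ are compatible. If not, there are $I=[a,b]$ and $I'=[a',b']$ in $L$ with $a<a'\leq b<b'$. Put $x=b+1$, so that $x\in(a',b']$. Suppose that $x$ has a parent $y$. Admissibility of $I'$ gives $y\in[a',b]\subset(a,b]$. Since $x\notin I$, this contradicts admissibility of $I$. So $x$ is a root, and \eqref{eq:star} gives $J_x\subseteq I'$. Thus $J_x$ belongs to $S$ and contains $b$ and $b+1$ but not $a$. It is therefore incompatible with $I$, a contradiction.

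So $L'$ ranges over all subsets of $L$. If $L$ has an element $I_0$, then adding $I_0$ exhibits our summand as the cone of an isomorphism, and the summand is acyclic. If $L$ is empty, the summand is a single copy of $\ZZ$ in degree $|S|\leq r-1-w$.
\end{proof}

\section{A small resolution}

Suppose that a dg-operad carries an additional $\ZZ$-grading by weight, preserved by the differential. We say that an element of weight $w$ and degree $w(n-1)+j$ has \emph{level} $j$. The level is additive under composition, and $P$ is concentrated in level $0$.

\begin{prop}\label{prop:resolution}
There is a weight-graded unital planar dg-operad $M$ over $\ZZ$, with a weight-preserving quasi-isomorphism of unital operads $\rho:M\to P$, having the following properties.
\begin{enumerate}
\item Without its differential, $M$ is generated by $e$, $\mu$ and finitely many elements $v$ in each arity $r\geq2$, subject only to $s_1\mu=s_2\mu=\id$ and $s_iv=0$ for all $i$ and $v$.
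\item If a generator $v$ has arity $r$, weight $w$ and level $j$, then
\[0\leq j\leq\min(r-2,\ r-1-w).\]
\end{enumerate}
\end{prop}

An operad presented as in (1) has $M(0)=\ZZ e$, and its positive arity part is free on $\mu$ and the elements $v$. Indeed, the relations remove every occurrence of $e$ from a tree with more than one vertex, and the result does not depend on the order of the removals.

\begin{proof}
Start with $e$, $\mu$ and one generator of arity $2$, weight $1$ and level $0$, sent to the bracket. This gives an isomorphism in arities $\leq2$. Let $r\geq3$. Suppose that we have $\rho:M'\to P$, a quasi-isomorphism in arities $<r$, where $M'$ has generators of arity $<r$ only. Let $Z$ be the cone of $\Nm M'(r)\to\Nm P(r)$. It is a finite complex of free abelian groups in levels $\geq 0$.

We claim that $Z\simeq BP(r)$, compatibly with weights, with level $j$ corresponding to trees with $j$ inner edges. By Lemma \ref{lem:norm}, $Z$ is quasi-isomorphic to the cone of $M'(r)\to P(r)$. In a tree with at least two vertices, all vertices have arity $<r$. So this cone is quasi-isomorphic to the cone of the map of bar constructions $BM'(r)\to BP(r)$. Finally, the bar construction of a quasi-free operad is quasi-isomorphic to its complex of generators, as one sees by filtering by the number of generators in a monomial. Hence $BM'(r)$ is acyclic, and the claim follows.

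Put $j_0=\min(r-2,r-1-w)$. By Theorem \ref{thm:bar} and the universal coefficient theorem, the homology of $Z$ in weight $w$ vanishes in levels $>j_0$ and is free in level $j_0$. Hence there are a finite free complex $V$, whose weight $w$ part lies in levels $0,\dots,j_0$, and a weight-preserving quasi-isomorphism
\[V\to Z=\Nm P(r)\oplus\Nm M'(r)[1],\qquad v\mapsto(\rho v,\partial v).\]
Adjoin a basis of $V$ to $M'$, with $s_iv=0$ and $dv=d_Vv\pm\partial v$. The differential and $\rho$ respect the new relations, because $\partial v$ and $\rho v$ are normalized. Arities $<r$ are unchanged. In arity $r$ the new operad is $M'(r)\oplus V$, and its map to $P(r)$ is a quasi-isomorphism by construction. Let $M$ be the union over all $r$.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $C$ be a planar dg-operad over a commutative ring $R$, with homology $P_R$ and a pure $h$-grading. Put
\[W=h(n-2)+1,\qquad K=\max\bigl(2W+1,\ h(n-1)+2\bigr).\]
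Then $C$ is $(n-1)W$-formal, and its truncation to arities $\leq K$ is formal.
\end{thm}

\begin{proof}
By Proposition \ref{prop:units} we may assume that $C$ is unital, with $e$ and $\mu$ in grade $0$. Rescaling arity $r$ by the $(r-1)$-st power of a unit, we may assume that the isomorphism $H_*(C)\cong P_R$ preserves $e$ and $\mu$.

For the first assertion put $D=t_{\leq(n-1)W}C$ and consider all generators of $M$. For the second put $D=C$ and consider only the generators of arity $\leq K$. These generate a dg-suboperad which agrees with $M$ in arities $\leq K$. In both cases let $\pi:P\to H_*(D)$ be the canonical map.

We define a map of unital dg-operads $f$ to $D$ on these generators, by induction on the arity and then on the level. We require that a generator $v$ of arity $r$ and weight $w$ be sent to an element of $\Nm D(r)$ of grade $w$. Let $j$ be the level of $v$.

If $j=0$, then $dv=0$ and $\rho(v)$ is normalized. By Lemma \ref{lem:norm} we can choose for $f(v)$ a normalized cycle of grade $w$ representing $\pi\rho(v)$. Every element $x$ of level $0$ is a polynomial in generators of level $0$, so $f(x)$ represents $\pi\rho(x)$ whenever it is defined.

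If $j\geq1$, then $z=f(dv)$ is already defined. It is a cycle in $\Nm D(r)$ of grade $w$ and degree $w(n-1)+j-1$. By Lemma \ref{lem:norm}, we can choose $f(v)$ provided that the class $[z]\in\Nm H_*(D)(r)$ is zero. For $j=1$ we have $[z]=\pi\rho(dv)=0$.

Suppose that $j\geq2$ and $[z]\neq0$. Then $[z]$ has weight $w'=w+s$, where $j-1=s(n-1)$. Purity shows that $h$ divides $s$, so $s\geq h$. Lemma \ref{lem:line} and Proposition \ref{prop:resolution} give
\begin{equation}\label{eq:ineq}
2w'\ \geq\ r\ \geq\ w+j+1\ =\ w'+s(n-2)+2,\qquad r\ \geq\ j+2\ \geq\ h(n-1)+3.
\end{equation}
The first chain of inequalities yields $w'\geq s(n-2)+2\geq W+1$, and then $r\geq2W+2$. So $w'>W$ and $r>K$. In the first case this is impossible because $H_*(D)$ has no weight above $W$. In the second it is impossible because $r\leq K$.

This completes the construction of $f$. Since $M$ and $P$ are degreewise free, $M\otimes R\to P_R$ is a quasi-isomorphism. Its homology classes are represented in level $0$, so $f$ induces the canonical map $P_R\to H_*(D)$ in the arities considered. The required zig-zag is $C\to D\leftarrow M\otimes R\to P_R$, restricted to arities $\leq K$ in the second case.
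\end{proof}

\section{Gradings from the Grothendieck--Teichm\"uller group}

Let $\GT$ be the pro-$p$ Grothendieck--Teichm\"uller group. Let $\bar\chi:\GT\to\FF_p^\times$ be the reduction of its cyclotomic character, which is surjective. We use the following results of Boavida de Brito and Horel.

\begin{thm}[\cite{BH}]\label{thm:BH}
In the $\infty$-category of symmetric dg-operads over $\FF_p$, the following hold.
\begin{enumerate}
\item For $m\geq2$, the group $\GT$ acts on $C_*(E_m,\FF_p)$ in such a way that $g$ acts on $H_{w(m-1)}$ by $\bar\chi(g)^w$.
\item If $m=n+k$ with $k\geq2$, there is such an action for which the standard map from $C_*(E_n,\FF_p)$, with the trivial action, is equivariant.
\end{enumerate}
\end{thm}

Part (1) is Theorem E with Propositions 8.2 and 10.2 of \cite{BH}. Part (2) is the construction in the proof of \cite[Theorem 11.2]{BH}, which we recall. The completed standard map corresponds to the map of configuration categories
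\[\id\boxtimes i:\con(\RR^n)^\wedge\boxtimes\con(\RR^0)^\wedge\to\con(\RR^n)^\wedge\boxtimes\con(\RR^k)^\wedge.\]
Let $\GT$ act on the factor $\con(\RR^k)^\wedge$ only. The space of maps $i$ is contractible, so $i$ is coherently equivariant. Hence so is $\id\boxtimes i$.

\begin{prop}\label{prop:grading}
For $m\geq2$, the dg-operad $C_*(E_m,\FF_p)$ is quasi-isomorphic to one with a pure $(p-1)$-grading. For $k\geq2$, the map $C_*(E_n,\FF_p)\to C_*(E_{n+k},\FF_p)$ is quasi-isomorphic to a map $A\to B$ of $(p-1)$-graded dg-operads, where $B$ is pure and $H_*(A)$ lies in grade $0$.
\end{prop}

\begin{proof}
For $p=2$ there is nothing to prove, so let $p$ be odd. In Drinfeld's description \cite{Dri}, $\GT$ is a closed subgroup of the automorphism group of the free pro-$p$ group on $x$ and $y$. It acts by $x\mapsto x^\chi$ and $y\mapsto f^{-1}y^\chi f$. Its action on the Frattini quotient is thus multiplication by $\bar\chi$, so the kernel of $\bar\chi$ is a pro-$p$ group \cite[Proposition 5.5]{DDMS}. By the Schur--Zassenhaus theorem there is a subgroup $\Gamma\subset\GT$ which $\bar\chi$ maps isomorphically to $\FF_p^\times$.

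Restrict the actions of Theorem \ref{thm:BH} to $\Gamma$. We obtain diagrams of shape $B\Gamma$ and $B\Gamma\times[1]$ in the $\infty$-category of dg-operads. Such diagrams are equivalent to strict ones. This is the dual of \cite[Theorem 7.9.8]{Cis}, applied to the cofibrant objects of the semi-model category of dg-operads \cite[\S12.2]{Fre2}. A strict action of $\Gamma$ splits into eigenspaces for the characters $\bar\chi^a$, $a\in\ZZ/(p-1)$. These eigenspaces give the required gradings.
\end{proof}

\section{Planar formality}

\begin{proof}[Proof of Theorems A and A$'$]
For Theorem A, combine Proposition \ref{prop:grading} with Theorem \ref{thm:criterion} for $h=p-1$. For Theorem A$'$, apply Theorem \ref{thm:criterion} with $h=1$, in which case the grading is no condition. Here $W=n-1$ and $K=2n-1$.
\end{proof}

For $n=2$ and $h=p-1$, Theorem \ref{thm:criterion} has $K=p+1$. So the same argument shows that $C_*(E_2^{\leq p+1},\FF_p)$ is formal as a truncated planar operad. This is one half of Theorem B.

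\begin{rem}
For $n=2$, the inequalities \eqref{eq:ineq} give $2w'\geq p+2$. This forces $w'\geq p$ when $p\leq3$. For these primes, the proof of Theorem \ref{thm:criterion} with $D=t_{\leq p-1}C$ therefore shows that the planar operad $C_*(E_2,\FF_p)$ is $(p-1)$-formal. By the next section, this is optimal.
\end{rem}

\section{Planar non-formality}

In this section $n=2$ and $\kk$ is a field of characteristic $p$. The following theorem completes the proof of Theorem B.

\begin{thm}\label{thm:nonformal}
The planar operad $C_*(E_2,\kk)$ is not $p$-formal, and its truncation to arities $\leq p+2$ is not formal. Both statements remain true if arity zero is discarded.
\end{thm}

Let $X^r$ be the nerve of the pure braid group on $r$ strands. Cabling makes $X$ a planar simplicial operad. It is the planar suboperad, on the identity permutations, of the nerve of the operad of colored braids. It is therefore weakly equivalent to $E_2$ as a planar operad \cite[Part I, Chapter 5]{Fre}. Each $X^r$ has a single vertex, and the vertex $\mu$ of $X^2$ is strictly associative and unital. So $X^\bullet$ is a cosimplicial space \cite{McS}. Its cofaces are $\mu\circ_2-$, the maps $-\circ_i\mu$, and $\mu\circ_1-$. Its codegeneracies forget strands.

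Let $C$ be the operad of normalized chains on $X$ with coefficients in $\kk$. Let $\delta$ be the alternating sum of the cofaces.

\begin{prop}\label{prop:steenrod}
For $2\leq r\leq p+2$, let $\ell_r\in C(r)$ be chains of degree $r-1$. Suppose that $d\ell_2=0$ and $d\ell_r=\pm\delta\ell_{r-1}$ for $3\leq r\leq p+2$. Then $\ell_2$ is a boundary.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:nonformal} assuming Proposition \ref{prop:steenrod}]
For a planar dg-operad $Q$, define $\bar Q$ by $\bar Q(1)=\kk\cdot\id$ and $\bar Q(r)=t_{\leq p}Q(r)$ for $2\leq r\leq p+2$, with $\bar Q(r)=0$ otherwise. Either of the formality statements would give a zig-zag of quasi-isomorphisms from $\bar C$ to $\bar P_\kk$. Suppose that there is one. Planar dg-operads form a model category in which every object is fibrant \cite{Mur}. So we may take the zig-zag to be
\[\bar C\longleftarrow Q\longrightarrow\bar P_\kk\]
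with the left map surjective.

Write $\mathfrak g(Q)=\bigoplus_{r=2}^{p+2}Q(r)$, with $Q(r)$ shifted down in degree by $r-1$. It has the usual pre-Lie product $x\star y=\sum_i\pm\,x\circ_iy$, in which terms of arity $>p+2$ are dropped \cite[Chapter 5]{LoV}. A map from the planar operad $A_\infty$ to $Q$ gives an element $m\in\mathfrak g(Q)$ of degree $-1$ with $dm+m\star m=0$. It thus gives a twisted differential
\[d_mx=dx+m\star x-(-1)^{|x|}x\star m.\]
Say that $(Q,m)$ \emph{extends the bracket} if $d_m$ has a cycle $\ell$ of degree $0$ whose component $\ell_2$ is non-zero in $H_1(Q(2))$. The twisting raises the arity. Hence a quasi-isomorphism of operads induces a quasi-isomorphism of twisted complexes, compatible with the projection to arity $2$. It therefore preserves and reflects this property.

The associative operation $\mu$ defines a map $A_\infty\to\bar C$. Since $A_\infty$ is cofibrant, this map lifts to $Q$. Let $m$ be the resulting element of $\mathfrak g(\bar P_\kk)$. Its component $m_2$ generates $H_0(E_2(2),\kk)$, but we have no control over the other components.

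The group $SO(2)$ acts on the operad $E_2$, and its fundamental class is primitive. This class therefore acts on $P_\kk$, and on $\bar P_\kk$, as a derivation $\Delta$ of degree $1$. It sends the class of a point of $E_2(2)\simeq S^1$ to a fundamental class. Applying $\Delta$ to the equation $m\star m=0$ gives
\[\Delta m\star m-m\star\Delta m=0.\]
So $\Delta m$ is a cycle for $d_m$, and its component of arity $2$ is non-zero. Thus $(\bar P_\kk,m)$ extends the bracket, and hence so does $(\bar C,\mu)$.

On $\mathfrak g(\bar C)$, the twisted differential is $d\pm\delta$. Choose representatives $\ell_2,\dots,\ell_{p+1}$ in $C$ for the components of the cycle just obtained. They satisfy the equations of Proposition \ref{prop:steenrod} for $r\leq p+1$. The equation in arity $p+2$ says that $\delta\ell_{p+1}$ vanishes in $t_{\leq p}C$, which means that it is the boundary of some $\ell_{p+2}$. As $\ell_2$ is not a boundary, this contradicts Proposition \ref{prop:steenrod}.
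\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:steenrod}]
Let $Y_r$ be the complex of normalized cochains on $X^r$ with coefficients in $\FF_p$. This is a simplicial cochain complex, and its simplicial boundary $\partial$ is dual to $\delta$. Let $V_r\subset Y_r$ be the space of $1$-cocycles, placed in cohomological degree $1$. Since $X^r$ has one vertex, $V_r=H^1(X^r,\FF_p)$, with basis the classes $\omega_{ij}$. We have $V_0=V_1=0$, and every $\omega_{ij}$ is degenerate for $r\geq3$. So the simplicial vector space $V_\bullet$ has homotopy only in simplicial degree $2$, generated by $\omega=\omega_{12}\in V_2$.

Let $\mathcal E$ be the standard periodic free resolution of $\FF_p$ over the cyclic group $C_p$, with one generator $\epsilon_i$ in each homological degree $i\geq0$. Steenrod operations are defined by a natural chain map
\[\Theta:\mathcal E\otimes_{C_p}Y_r^{\otimes p}\to Y_r.\]
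For a $1$-cocycle $v$, the cocycle $\Theta(\epsilon_{p-1}\otimes v^{\otimes p})$ represents a non-zero multiple of $\mathcal P^0v=v$, or of $\mathrm{Sq}^0v=v$ if $p=2$; see \cite[\S\S2, 7, 8]{May}. Restrict $\Theta$ to the simplicial cochain complex
\[D_r=\mathcal E\otimes_{C_p}V_r^{\otimes p}.\]
Note that $D_0=D_1=0$, and that each $D_r$ lies in cohomological degrees $\leq p$.

Form the direct sum total complex of $D_\bullet$, giving the part of $D_r$ of cohomological degree $q$ the total degree $r-q$. By the Eilenberg--Zilber theorem, $V_\bullet^{\otimes p}$ has homotopy only in simplicial degree $2p$, that is, in total degree $p$. Filtering by the degree in $\mathcal E$, we see that the total complex has no homology in degrees $<p$.

The element $z=\epsilon_{p-1}\otimes\omega^{\otimes p}\in D_2$ is a cocycle, and $\partial z=0$ because $D_1=0$. Its total degree is $1<p$, so it is the boundary of an element $y=\sum_r y_r$ of total degree $2$. The component $y_r\in D_r$ has cohomological degree $r-2$. It therefore vanishes unless $2\leq r\leq p+2$.

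Put $a_r=\Theta(y_r)$. There are no non-zero $1$-coboundaries in $Y_2$, so $\Theta(z)=\kappa\omega$ for some $\kappa\neq0$. We obtain
\[\kappa\omega=\partial a_3,\qquad \partial a_{r+1}=\pm da_r\quad(3\leq r\leq p+1),\qquad da_{p+2}=0.\]
Pairing these cochains with the chains $\ell_r$ gives
\[\kappa\langle\omega,\ell_2\rangle=\pm\langle a_3,\delta\ell_2\rangle=\pm\langle da_3,\ell_3\rangle=\dots=\pm\langle da_{p+2},\ell_{p+2}\rangle=0.\]
Since $\omega$ generates $H^1(X^2)$, the cycle $\ell_2$ is a boundary.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:nonformal} locates the obstruction in arity $p+2$ and degree $p$. This agrees with the computations of Salvatore \cite{Sal} for $p=2$ and of Moriya \cite{Mor} for $p=3$. It also confirms the expectation at the end of \cite{Sal} that an obstruction mod $p$ should appear at level $p$.
\end{rem}

\section{Relative formality}

In this section operads are symmetric and the coefficients are $\FF_p$. A map $f$ of dg-operads is \emph{$N$-formal} if it is joined to $H_*(f)$ by a zig-zag of commutative squares whose comparison maps are homology isomorphisms in degrees $\leq N$. Put $h=p-1$. The following lemma is the truncation argument of \cite[Proposition 5.13]{CH}, in the form that we need.

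\begin{lem}\label{lem:trunc}
Let $B$ be a dg-operad with homology $H_*(E_m)$ and a pure $h$-grading. Let $\bar H$ be the quotient of $H_*(B)$ by the part of degree $\geq h(m-1)$. There are a quasi-isomorphic suboperad $B'\subset B$ containing the grade zero part $B_0$, and a map $q:B'\to\bar H$ inducing the quotient map on homology. The restriction of $q$ to $B_0$ is the projection onto $H_0(B)$.
\end{lem}

\begin{proof}
For $0\leq a<h$, let $B'_a\subset B_a$ consist of the elements of degree $>a(m-1)$ and the cycles of degree $a(m-1)$. By purity, this inclusion is a quasi-isomorphism. Let $q$ send a cycle of degree $a(m-1)$ in $B_a$ to its class, and let it vanish on the higher degrees of $B_a$.

Consider a composite of elements of $B'_a$ and $B'_b$. If both lie in the bottom degree and $a+b<h$, the composite is a cycle in the bottom degree of $B'_{a+b}$. In all other cases it lies strictly above the bottom degree of its grade, and the composite of the images under $q$ is zero. So $B'$ is a suboperad and $q$ is an operad map.
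\end{proof}

\begin{proof}[Proof of Theorem C]
It is enough to prove formality for $N=(n-1)h-1$ and non-formality for $N=(n-1)h$.

Let $N=(n-1)h-1$ and $m=n+k$. Take the graded model $f:A\to B$ from Proposition \ref{prop:grading}. The inclusion $A_0\subset A$ is a quasi-isomorphism, and $f(A_0)\subset B_0\subset B'$. By Lemma \ref{lem:trunc}, the map $f$ is joined to the composite
\[A_0\to H_0(A)\xrightarrow{H_0(f)}H_0(B)\subset\bar H\]
by maps which are homology isomorphisms in degrees $<h(m-1)$.

This composite depends only on the source and on its zeroth homology. More precisely, any dg-operad $A'$ with an identification $H_0(A')\cong H_0(A)$ has such a map $\iota_{A'}:A'\to\bar H$, and $\iota_{A'}$ is natural for operad maps respecting the identifications.

We now forget the gradings used so far. By the first part of Proposition \ref{prop:grading}, $A_0$ is quasi-isomorphic to an operad with a pure $h$-grading. Lemma \ref{lem:trunc}, with $n$ in place of $m$, gives a zig-zag from $A_0$ to $H_*(A)$ which induces the identity on homology in degrees $\leq N$. By naturality, it extends to a zig-zag from $\iota_{A_0}$ to $\iota_{H_*(A)}$.

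Finally, the image of $H_*(f)$ lies in grade $0$, and the grade $0$ part of $\bar H$ is $H_0(B)$. So $\iota_{H_*(A)}$ is the composite of $H_*(f)$ with the quotient map to $\bar H$. This proves that $f$ is $N$-formal.

For the converse we use the argument of \cite[Remark 6.9]{CH}. The homology of $E_n(p)$ vanishes above degree $(n-1)h$. So $(n-1)h$-formality of the source would make $C_*(E_n(p))$ equivariantly quasi-isomorphic to its homology. The homotopy $\Sigma_p$-orbits of the former compute the homology of the unordered configuration space, which is bounded. The homology of the homotopy orbits of the latter contains $H_*(\Sigma_p,\FF_p)$, which is unbounded.
\end{proof}

\appendix

\section{Strict units}

\begin{proof}[Proof of Proposition \ref{prop:units}]
Let $U$ be the planar operad over $R$ generated by $e$ and $\mu$, with the relations $\mu\circ_1e=\mu\circ_2e=\id$. It has a basis consisting of $e$ and the planar binary trees. Let $\tilde U$ be the free planar operad on $e$ and $\mu$, two generators $\eta_1,\eta_2$ of arity $1$ and degree $1$, and a generator $\theta$ of arity $0$ and degree $2$. Give it the differential
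\[d\eta_i=\mu\circ_ie-\id,\qquad d\theta=\eta_1\circ_1e-\eta_2\circ_1e.\]
Clearly $H_0(\tilde U)=U$. We claim that $\tilde U\to U$ is a quasi-isomorphism.

Expand a monomial of $\tilde U$ into a tree in $\mu$ and $e$, by replacing $\eta_i$ with $\mu\circ_ie$ and $\theta$ with $\mu(e,e)$. Filter by the number of vertices of the expansion. In the associated graded complex the term $\id$ disappears from $d\eta_i$, so the differential preserves the expansion. The monomials with a given expansion correspond to the subsets of the set of vertices $e$ that are attached to a vertex $\mu$. They span a tensor product of complexes $R\xrightarrow{\cong}R$, one for each such vertex. This is acyclic unless there is no such vertex, and in that case it is concentrated in degree $0$. The claim follows.

The homology of $C(0)$ and of $C(1)$ is $R$, in degree $0$ and grade $0$. Choose cycles of grade $0$ representing $e$ and $\mu$. We can then choose images for $\eta_1$, $\eta_2$ and $\theta$ in turn, and obtain a map $\tilde U\to C_0$. Factor it as $\tilde U\to C'\to C$, where $C'$ is obtained from $\tilde U$ by successively attaching free generators of homogeneous grade, and $C'\to C$ is a graded quasi-isomorphism. Let $C''$ be the pushout of $C'$ along $\tilde U\to U$. It is graded and unital, with $e$ and $\mu$ in grade $0$.

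It remains to show that $C'\to C''$ is a quasi-isomorphism. This is an instance of left properness for planar operads \cite{Mur2}, and can be seen as follows. Attach one generator $z$ to a planar dg-operad $Q$, and filter the result by the number of occurrences of $z$. The graded pieces are direct sums, indexed by planar trees, of shifted tensor products of components of $Q$. So attaching $z$ preserves quasi-isomorphisms between operads that are degreewise free over $R$, and it preserves degreewise freeness. We conclude by induction on the generators, since filtered colimits are exact.
\end{proof}

\begin{thebibliography}{DDMS}

\bibitem[BH]{BH} P.~Boavida de Brito and G.~Horel, \emph{On the formality of the little disks operad in positive characteristic}, arXiv:1903.09191.

\bibitem[BH2]{BH2} P.~Boavida de Brito and G.~Horel, \emph{Galois symmetries of knot spaces}, arXiv:2002.01470.

\bibitem[CH]{CH} J.~Cirici and G.~Horel, \emph{\'Etale cohomology, purity and formality with torsion coefficients}, arXiv:1806.03006. Numbering as quoted in \cite{BH}.

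\bibitem[Cis]{Cis} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Univ. Press, 2019.

\bibitem[Coh]{Coh} F.~R.~Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\geq0$}, in Lecture Notes in Math. 533, Springer, 1976.

\bibitem[DDMS]{DDMS} J.~Dixon, M.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem[DK]{DK} V.~Dotsenko and A.~Khoroshkin, \emph{Quillen homology for operads via Gr\"obner bases}, Doc. Math. 18 (2013).

\bibitem[Dri]{Dri} V.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. 2 (1991).

\bibitem[Dwy]{Dwy} W.~G.~Dwyer, \emph{Higher divided squares in second-quadrant spectral sequences}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem[Fre]{Fre} B.~Fresse, \emph{Homotopy of operads and Grothendieck--Teichm\"uller groups}, Math. Surveys Monogr. 217, Amer. Math. Soc., 2017.

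\bibitem[Fre2]{Fre2} B.~Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem[FW]{FW} B.~Fresse and T.~Willwacher, \emph{The intrinsic formality of $E_n$-operads}, arXiv:1503.08699.

\bibitem[Goo]{Goo} T.~Goodwillie, \emph{A remark on the homology of cosimplicial spaces}, J. Pure Appl. Algebra 127 (1998).

\bibitem[Kon]{Kon} M.~Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999).

\bibitem[LV]{LV} P.~Lambrechts and I.~Voli\'c, \emph{Formality of the little $N$-disks operad}, arXiv:0808.0457.

\bibitem[LoV]{LoV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Springer, 2012.

\bibitem[MS]{MS} A.~Marino and P.~Salvatore, \emph{Non collapse of the Sinha spectral sequence for knots in $\RR^3$}, arXiv:2504.16785.

\bibitem[May]{May} J.~P.~May, \emph{A general algebraic approach to Steenrod operations}, in Lecture Notes in Math. 168, Springer, 1970.

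\bibitem[McS]{McS} J.~McClure and J.~Smith, \emph{A solution of Deligne's Hochschild cohomology conjecture}, Contemp. Math. 293 (2002).

\bibitem[Mor]{Mor} S.~Moriya, \emph{Sinha's spectral sequence for long knots in codimension one and non-formality of the little $2$-disks operad}, Q. J. Math. 75 (2024); arXiv:2303.08111.

\bibitem[Mur]{Mur} F.~Muro, \emph{Homotopy theory of nonsymmetric operads}, Algebr. Geom. Topol. 11 (2011).

\bibitem[Mur2]{Mur2} F.~Muro, \emph{Homotopy theory of non-symmetric operads, II: change of base category and left properness}, Algebr. Geom. Topol. 14 (2014).

\bibitem[Roi]{Roi} A.~Roig, \emph{Up-to-homotopy algebras with strict units}, preprint.

\bibitem[Sal]{Sal} P.~Salvatore, \emph{Planar non-formality of the little discs operad in characteristic two}, arXiv:1807.11671.

\bibitem[ST]{ST} P.~Salvatore and R.~Tauraso, \emph{The operad Lie is free}, arXiv:0802.3010.

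\bibitem[Sin]{Sin} D.~Sinha, \emph{Operads and knot spaces}, J. Amer. Math. Soc. 19 (2006).

\bibitem[Sin2]{Sin2} D.~Sinha, \emph{The homology of the little disks operad}, arXiv:math/0610236.

\bibitem[Tam]{Tam} D.~Tamarkin, \emph{Formality of chain operad of little discs}, Lett. Math. Phys. 66 (2003).

\bibitem[TW]{TW} V.~Turchin and T.~Willwacher, \emph{Relative (non-)formality of the little cubes operads and the algebraic Cerf lemma}, Amer. J. Math. 140 (2018).

\end{thebibliography}

\end{document}
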